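\documentclass[seceqn,secthm,final]{elsart}
\journal{}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hull}{\mathcal C}

\begin{document}
\begin{frontmatter}
\title{Exact water waves with vorticity: identical surfaces and prescribed profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The surface of a steady water wave does not determine the motion beneath it. Every smooth periodic wave without stagnation on the bed, and in particular every Stokes wave, shares its exact surface and its exact bottom pressure with an infinite-dimensional family of smooth rotational waves. Moreover, every real-analytic periodic profile, symmetric or not, is exactly the surface of a steady gravity wave once its amplitude is small enough.
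\end{abstract}

\end{frontmatter}

\section{Introduction}
Of a travelling water wave one usually observes only the surface, and perhaps the pressure on the bed. For irrotational waves little is lost in this way, since the surface determines the flow. This paper is concerned with what remains of that fact when vorticity is admitted. We ask whether a given surface can belong to several waves, and which curves are wave surfaces at all.

The first question was raised by Ehrnstr\"om and Villari \cite{EV}. In their linear theory for constant vorticity, one and the same sinusoid may cover either a flow of Stokes type or a row of cat's-eye vortices. They pointed out that no exact example with a non-flat surface was known, and that such an example would affect the interpretation of model equations which describe only the surface. To our knowledge none has been given since.

The existence theory has meanwhile grown considerably. The waves without stagnation of Constantin and Strauss \cite{CS} have been joined by waves with one or several critical layers \cite{W,EEW}, by global families of such waves \cite{CSV,WW}, by small waves with any finite number of leading modes \cite{KL}, and recently by asymmetric waves \cite{WYZ}. In all of these the surface is an unknown, and is controlled only approximately. It is known to be real-analytic in the absence of stagnation, even if the vorticity is not \cite{CE,CLW}. There are also many results of recovery. The pressure on the bed determines the wave if the vorticity vanishes \cite{CC,OVDH} or the vorticity function is given \cite{H,CW}, and constant vorticity is treated in \cite{CLH}. Without stagnation, the velocity along a line of symmetry also suffices \cite{BM}.

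We show that the phenomenon suggested in \cite{EV} occurs for every smooth periodic wave without stagnation on the bed, whatever its amplitude and vorticity. \emph{Such a wave can be altered within an arbitrarily thin submerged layer, in infinitely many ways, so that it remains a smooth exact solution and is unchanged both near the surface and near the bed.} One may even combine the surface of one wave with the bottom flow of any other of the same period (Theorem~\ref{thm:twins}). As for the second question, we prove that the curves $y=d+\delta f(x)$, with $f$ periodic and $\delta$ small, are surfaces of waves without surface stagnation if and only if $f$ is real-analytic. No symmetry or monotonicity is needed, and for long waves the height may be comparable to the depth (Theorem~\ref{thm:profiles}). In particular, both phase portraits of \cite{EV} occur exactly beneath the same pure cosine (Corollary~\ref{cor:figures}).

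These results come from a method for bringing a given flow smoothly to rest below a nearly flat streamline. We continue the flow downwards by solving a Cauchy problem, and regard the vorticity as a control. A thin jet changes the pressure on the streamline, and a thin row of vortices changes its shape. The second effect is governed by an Abel equation. This is the mechanism by which Bernstein, Greene and Kruskal \cite{BGK} adapted trapped particles to a given potential in a plasma; for eddies in the long-wave approximation see \cite{VB,TB}. In the full Euler equations each layer leaves an error, and the Cauchy problem is ill-posed, so the main difficulty is to make the outcome exact. We do this with infinitely many layers accumulating at a horizontal line.

Three ideas are borrowed from control theory: the generation of Fourier modes by large controls \cite{AS}, linearization along an auxiliary trajectory \cite{Co}, and steering to zero in infinitely many steps \cite{LR}. Steady plane flows which vanish on open sets without being radial were constructed in \cite{EFR,EF}, near specially chosen radial flows, whereas here the flow to be cut off is given in advance. As in \cite{EH}, the vorticity is only locally a function of the stream function.

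Section~\ref{sec:preliminaries} fixes the setting, and in Section~\ref{sec:layers} we construct the layers. The system describing their leading-order effect is studied in Section~\ref{sec:reduced}. In Section~\ref{sec:rest} the flow is brought to rest, and Section~\ref{sec:waves} contains the main theorems. Their scope and limitations are discussed in Section~\ref{sec:summary}.

\section{Preliminaries}\label{sec:preliminaries}
We work in a frame moving with the wave. Let $(u,v)$ be the velocity in that frame, $P$ the pressure, $g>0$ the acceleration of gravity, and $p\equiv P+gy$. The steady Euler equations are
\begin{equation}\label{eq:euler}
u_x+v_y=0,\qquad uu_x+vu_y=-p_x,\qquad uv_x+vv_y=-p_y.
\end{equation}
By a \emph{flow} we mean a solution which is $C^\infty$ up to the boundary and periodic in $x$. The period is normalized to $2\pi$. A \emph{wave} is a flow between the bed $y=0$ and a smooth periodic curve above it, the surface, such that the velocity is tangent to both and
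\begin{equation}\label{eq:surface}
p=P_0+gy\qquad\text{on the surface},
\end{equation}
with $P_0$ constant. The system \eqref{eq:euler} is invariant under translations, reflections and dilations, under addition of constants to $p$, and under
\begin{equation}\label{eq:scaling}
(u,v,p)\mapsto(\lambda u,\lambda v,\lambda^2p),\qquad \lambda\neq0.
\end{equation}

Let $\psi$ be the stream function, $\psi_y=u$, $\psi_x=-v$. Away from stagnation points \eqref{eq:euler} is locally equivalent to
\begin{equation}\label{eq:semilinear}
\Delta\psi=B'(\psi),\qquad p+\tfrac12|\nabla\psi|^2=B(\psi),
\end{equation}
and \eqref{eq:semilinear} always implies \eqref{eq:euler}. We call $B$ the \emph{Bernoulli function}. A streamline is \emph{regular} if it is a periodic graph $y=h(x)$ without stagnation points. Its \emph{data} are the pair $(h,p)$, with $p$ evaluated on the graph, and its \emph{Bernoulli constant} is the value of $B$ there. A \emph{layer} is a flow between two regular streamlines. Since the field $(u^2+p,uv)$ is divergence free, the integral
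\begin{equation}\label{eq:momentum}
I(h,p)\equiv\int_0^{2\pi}p\,h'\,dx
\end{equation}
has the same value at the top and at the bottom of a layer.

Where $u>0$ we may label the streamlines by the flux $m=-\psi$, which increases downwards. Their data $h(x,m)$, $p(x,m)$ and Bernoulli constants $b(m)$ satisfy
\begin{equation}\label{eq:streamlines}
h_m=-\frac{\sqrt{1+s^2}}{q},\qquad p_m=\Big(\frac{qs}{\sqrt{1+s^2}}\Big)_x,\qquad s\equiv h_x,\quad q\equiv\sqrt{2(b-p)}.
\end{equation}
The first equation says that $u=-1/h_m$, and the second is the vertical momentum equation. Conversely, a solution with $q>0$ defines a flow. Differentiating the first equation in $x$ gives a first-order system for $(s,p)$.

Let $\Sigma_\rho\equiv\{x\in\C:|\im x|\le\rho\}$. We denote by $X_\rho$ the space of $2\pi$-periodic functions which are continuous on $\Sigma_\rho$, holomorphic inside and real on $\R$, with the maximum norm $\|\cdot\|_\rho$. We use the Cauchy--Kovalevskaya theorem in the version which needs no analyticity in time \cite{Na,Ni,Nis}.

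\begin{lem}\label{lem:CK}
For each $n$ there is $c>0$ with the following property. Let $\Phi(t,x,U,V)\in\C^n$ be smooth for $0\le t\le t_1$, $|\im x|<\rho$ and $|U|,|V|<1$, holomorphic in $(x,U,V)$, and periodic in $x$. If $0<\sigma<\rho\le1$ and $t_1\sup|\Phi|\le c\sigma$, then
\[
U_t=\Phi(t,x,U,U_x),\qquad U|_{t=0}=0,
\]
has a smooth solution on $[0,t_1]\times\Sigma_{\rho-\sigma}$, holomorphic in $x$, with $|U|,|U_x|<1$. Solutions holomorphic in a strip are unique.
\end{lem}
The dependence on $\sigma$ and $t_1$ follows from the theorem on a unit polydisc, by scaling $x$ and $U$ with $\sigma$, and $t$ with $t_1/c$. By uniqueness, the solutions inherit the reality and the symmetries of the problem.

The next lemma is a local form of the results in \cite{CE,CLW}.

\begin{lem}\label{lem:analytic}
Let the bed be a regular streamline of a flow. Then for some $\rho>0$ and all $m$ near its value on the bed, $m\mapsto h\in X_\rho$ is $C^2$ and $m\mapsto p\in X_\rho$ is $C^1$. These data have every period and every axis of symmetry that the pressure on the bed has. Furthermore, if the surface of a wave is a regular streamline, then it is real-analytic.
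\end{lem}
\begin{pf}
We use Angenent's parameter trick \cite{An}. Let the boundary in question be $m=0$. Between it and a nearby streamline $m=m_1$, the function $h$ solves the elliptic equation
\[
\Big(\frac{1+h_x^2}{2h_m^2}\Big)_m-\Big(\frac{h_x}{h_m}\Big)_x=b'(m).
\]
At $m=0$ we have either $h=0$ or $(1+h_x^2)/(2h_m^2)+gh=\text{const}$, and at $m=m_1$ we prescribe the values of $h$. Let $\chi(m)$ be smooth, equal to $1$ near $0$ and to $0$ near $m_1$. Then $h^\lambda(x,m)\equiv h(x+\lambda\chi(m),m)$ solves the same problem with $\partial_m$ replaced by $\partial_m-\lambda\chi'\partial_x$. That problem depends analytically on $(\lambda,h^\lambda)\in\R\times C^{2,1/2}$.

Its linearization at $(0,h)$ has no interior term of order zero, and the condition at $m=0$ is of Dirichlet or oblique type. For $K$ large and $|m_1|$ small, $2-e^{K|m|}$ is a positive strict supersolution. By the maximum principle and Schauder theory the linearization is therefore invertible. The analytic implicit function theorem shows that $\lambda\mapsto h^\lambda\in C^{2,1/2}$ extends holomorphically to a disc. This gives the regularity, and the symmetries follow from uniqueness for \eqref{eq:streamlines}.
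\end{pf}

\section{The thin layers}\label{sec:layers}
We now construct three kinds of layers beneath a streamline $y=\delta a(x)$, where $\delta$ is small. It is essential that all constants depend polynomially on a single parameter $\Lambda\ge2$. Throughout this section
\[
\sigma\equiv1/\Lambda<\rho\le1,\qquad \|a\|_\rho,\ \|p\|_\rho\le\Lambda,\qquad \bar p\equiv\max_{\Sigma_\rho}\re p,
\]
and $O(\delta^\gamma)$ denotes a quantity bounded by $\Lambda^C\delta^\gamma$ with $C$ absolute.

\begin{lem}\label{lem:layers}
There is an absolute constant $N$ such that the following holds for $0<\delta\le\Lambda^{-N}$. In each case below there is a layer with data $(\delta a,p)$ at the top and $(\delta a^-,p^-)$ at the bottom, where
\[
\|(a^-,p^-)-z\|_{\rho-\sigma}\le\delta^{1/4}.
\]
\begin{itemize}
\item[i)] \emph{A joint.} The Bernoulli function is any smooth $b(m)$ on $[0,\mu]$, with $\mu\le\delta^6$ and $\bar p+\sigma\le b\le\delta^{-3}$. Here $z=(a,p)$.
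\item[ii)] \emph{A jet.} The Bernoulli function is $b=\delta^{-2}/2$ on $[0,J]$, with $\sigma\le J\le\Lambda$. Here $z=(a-J,\,p+Ja'')$.
\item[iii)] \emph{A vortex layer.} Let $\bar p+\sigma\le\beta\le\Lambda$. Let $w$ be holomorphic and bounded by $\Lambda$ in the $\sigma$-neighbourhood of $\{\theta(\beta-p(x)):0\le\theta\le1,\ x\in\Sigma_\rho\}$, with $w\ge\sigma$ at the real points of that neighbourhood. The Bernoulli function is given by
\begin{equation}\label{eq:Bw}
B=\beta-\frac{r^2}{2},\qquad\psi=-\delta\int_0^rw\Big(\frac{\tau^2}{2}\Big)\,d\tau,
\end{equation}
with $r=0$ on both boundaries. Here
\[
z=\Big(a-\int_0^\pi w\big((\beta-p)\sin^2t\big)\,dt,\ p\Big).
\]
\end{itemize}
Any period or axis of symmetry common to $a$ and $p$ is shared by $a^-$ and $p^-$.
\end{lem}
\begin{pf}
We apply Lemma~\ref{lem:CK} in $|\im x|<\rho-\sigma/2$, where the derivatives of $a$ and $p$ are $O(1)$. All estimates are made for $|U|,|U_x|<1$.

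The case i). In \eqref{eq:streamlines} write the slope as $\delta a'+\delta^2U_1$ and the pressure as $p+\delta U_2$. Then $\re q^2\ge\sigma$ and $|q|\le2\delta^{-3/2}$, so that $U_m=O(\delta^{-2})$. Since $\mu\le\delta^6$ the solution exists on $[0,\mu]$, and $h$ changes by $O(\delta^6)$.

The case ii). Write the slope as $\delta a'+\delta^2U_1$ and the pressure as $p+ma''+\delta^{1/2}U_2$. Then
\[
\frac{\sqrt{1+s^2}}{q}=\delta+O(\delta^3),\qquad\frac{qs}{\sqrt{1+s^2}}=a'+O(\delta),
\]
and the $x$-derivatives of the remainders obey the same bounds. Hence $U_m=O(\delta^{1/2})$. The solution exists on $[0,J]$, and $h$ changes by $-\delta J+O(\delta^3)$.

The case iii). Here $u$ changes sign, and we need another vertical coordinate. We seek $y=h(x,t)$, $A(x,t)$ and $v(x,t)$ for $0\le t\le\pi$, and put
\begin{gather*}
u=A\cos t,\qquad r=A\sin t,\qquad s=h_x,\qquad w=w(r^2/2),\\
D\equiv\frac{\delta w\,(v_x+su_x)-s^2r}{1+s^2},\qquad\kappa\equiv\frac{A}{A+D\sin t}.
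\end{gather*}
The $x$-derivatives are taken at fixed $t$. Consider the system
\begin{equation}\label{eq:vortex}
A_t=-\kappa D\cos t,\qquad v_t=-\kappa\big(s(r+D)-\delta wu_x\big),\qquad h_t=-\delta w\kappa,
\end{equation}
with the initial values $h^0=\delta a$, $A^0=\big(2(\beta-p)/(1+\delta^2a'^2)\big)^{1/2}$ and $v^0=\delta a'A^0$. Substitute
\begin{gather*}
A=A^0+\delta^{2/3}U_1,\qquad v=v^0+\delta^{2/3}U_2,\\
h=\delta a-\delta\int_0^tw\big((\beta-p)\sin^2\tau\big)\,d\tau+\delta^{4/3}U_3.
\end{gather*}
Then $|A|^2\ge\sigma$, $s=O(\delta)$ and $v_x=O(\delta^{2/3})$, so $D$ and $\kappa-1$ are $O(\delta^{5/3})$. Moreover $r^2/2=(\beta-p)\sin^2t+O(\delta^{2/3})$. Thus $U_t=O(\delta^{1/3})$, and the solution exists up to $t=\pi$.

For real $x$ we have $h_t<0$, so $(x,t)$ are coordinates. From \eqref{eq:vortex} and the definition of $\kappa$ we find that
\[
r_t=\kappa u,\qquad u_t=-\kappa(r+D),\qquad v_t=su_t-h_tu_x.
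\]
The last identity says that $(u,v)$ is divergence free, and the first that $\psi_y=u$ for $\psi$ as in \eqref{eq:Bw}. Hence $\psi_x+v$, in the variables $(x,y)$, is independent of $y$. It vanishes at the top, so $\psi$ is the stream function. Finally
\[
\Delta\psi=\frac{u_t+sv_t}{h_t}-v_x=\frac{(1+s^2)(r+D)}{\delta w}-su_x-v_x=\frac{r}{\delta w}=B'(\psi).
\]
The pressure defined by \eqref{eq:semilinear} equals $p$ at the top. At the bottom, which is a regular streamline, it equals $\beta-(A^2+v^2)/2=p+O(\delta^{2/3})$.
\end{pf}

\begin{rem}
The curve $t=\pi/2$ is a critical layer. Along it $|\psi|$ follows the variation of $\beta-p$, so for non-constant $p$ and small $\delta$ the vortex layer contains a row of closed streamlines.
\end{rem}

The purpose of the joints is to make a stack of layers smooth. Suppose that a flow ends below at a regular streamline, and that we wish to attach a jet or a vortex layer. Let $b^+(m)$ and $b^-(m)$ be the Bernoulli functions of the flow and of the new layer, with $m$ measured from the boundaries to be joined, and continued smoothly across them. For a vortex layer the continuation is given by \eqref{eq:Bw}. Note that $b^-$ does not depend on the data. We first attach the joint with
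\begin{equation}\label{eq:joint}
b(m)=\chi(m/\mu)\,b^+(m)+\big(1-\chi(m/\mu)\big)\,b^-(m-\mu),
\end{equation}
where $\chi$ is a fixed cut-off function equal to $1$ near $0$ and to $0$ near $1$, and then the new layer. Reversing the velocity in a layer if necessary, we obtain a $C^1$ stream function. Near each interface it solves \eqref{eq:semilinear} weakly with a smooth $B$, and it is therefore smooth.

\subsection{The Abel relation}
The function $w$ can be chosen to give a prescribed displacement. If $G$ is holomorphic in a convex neighbourhood of $0$, then Schl\"omilch's form of Abel's equation, $\int_0^\pi w(E\sin^2t)\,dt=G(E)$, is solved by
\begin{equation}\label{eq:abel}
w(E)=\frac1\pi\Big(G(0)+E\int_0^\pi G'(E\sin^2t)\sin t\,dt\Big).
\end{equation}
It suffices to check this for $G=E^k$, where it is Wallis' formula. We are thus led to the two \emph{operations}
\begin{equation}\label{eq:operations}
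K_T(a,p)\equiv(a+T(p),\,p),\qquad S_J(a,p)\equiv(a,\,p+Ja''),\quad J>0.
\end{equation}
The functions $T$ are always holomorphic, and real at real points.

\begin{lem}\label{lem:step}
There is an absolute constant $N_1$ such that the following holds for $\delta\le\Lambda^{-N_1}$. Let a flow end below at a regular streamline with data $(\delta a,p)$ and Bernoulli constant in $[\bar p+\sigma,\delta^{-3}/2]$. Let $\mathcal O$ be either $S_J$ with $\sigma\le J\le\Lambda$, or $K_T$ with $|T|\le\Lambda$ in the $\sigma$-neighbourhood of the convex hull of $p(\Sigma_\rho)$ and some $\beta\in[\bar p+1,\Lambda]$.

Then the flow can be continued downwards, by at most $\Lambda^{N_1}\delta$, to a regular streamline with data $(\text{\rm const}+\delta a^-,p^-)$, where
\[
\|(a^-,p^-)-\mathcal O(a,p)\|_{\rho-\sigma}\le\Lambda^{N_1}\delta^{1/4}.
\]
Its Bernoulli constant lies between $\max_{\Sigma_{\rho-\sigma}}\re p^-+1/2$ and $\delta^{-2}$. The symmetries of the data and the value of $I$ are preserved.
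\end{lem}
\begin{pf}
Use Lemma~\ref{lem:layers}, with a fixed power of $\Lambda$ in place of $\Lambda$, to attach a joint followed by a jet or a vortex layer. In \eqref{eq:joint} we take $\mu=\delta^6$ if $b^+$ varies by at most $\sigma/2$ on $[0,\delta^6]$, and otherwise a smaller $\mu$ for which this holds on $[0,\mu]$. For $K_T$ we use \eqref{eq:abel} with $G(E)=\Lambda^C-T(\beta-E)$, where $C$ is so large that $w\ge1$ at the relevant real points. By Cauchy's estimates, the error made in the joint is magnified at most by a power of $\Lambda$.
\end{pf}

\section{The reduced system}\label{sec:reduced}
In this section we study the operations \eqref{eq:operations} by themselves. A \emph{word} is a finite composition of operations $S_J$ and $K_T$ with polynomials $T$. Its \emph{initial segments} are the words obtained by stopping after some of the operations. Since evenness is preserved, there are two cases to consider. In the \emph{even case} all functions of $x$ are assumed to be even, and in the \emph{general case} there is no restriction. We fix the reference state $z_*\equiv(0,p_*)$, where
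\[
p_*\equiv\begin{cases}\cos x&\text{in the even case},\\ \cos x+\sin2x+\sin3x&\text{in the general case}.\end{cases}
\]
We show first that $z_*$ can be reached approximately, and then that small deviations from $z_*$ can be removed to first order.

\subsection{The approach to the reference state}

\begin{thm}\label{thm:approach}
Let $p_0\in X_\rho$ have mean zero and minimal period $2\pi$. In the general case, assume that $p_0$ has no axis of symmetry. Then there are words $W_n$ such that $W_n(0,p_0)\to z_*$ locally uniformly in $|\im x|<\rho$.
\end{thm}

The operations will give us products of factors $1+\lambda\partial_x^2$ with real $\lambda$. We therefore need to approximate by polynomials with real zeros.

\begin{lem}\label{lem:realzeros}
Let $(\mu_k)_{k\ge0}$ be a real sequence of finite support with $\mu_0=1$, and let $\sigma,\varepsilon>0$. There is a real polynomial $F$ with only real zeros such that $F(0)=1$ and $|F(k^2)-\mu_k|\le2\varepsilon e^{\sigma k}$ for all $k\ge0$.
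\end{lem}
\begin{pf}
Let $\mathcal N$ consist of the squares $k^2$ and one further point $\lambda_*>0$. The polynomials are dense among the functions $f$ on $\mathcal N$ with $f(\lambda)e^{-\sigma\sqrt\lambda}\to0$, in the corresponding weighted maximum norm. Indeed, let a functional $\nu$ annihilate them. Then $\sum\nu(\lambda)\cos(t\sqrt\lambda)$ is holomorphic in $|\im t|<\sigma$, and all its derivatives vanish at $0$. It thus vanishes on $\R$, whence $\nu=0$.

Choose a polynomial $R$ with $R(0)=1$ and $|R(k^2)-\mu_k|<\varepsilon e^{\sigma k}$. Let $\mu_k=0$ for $k>l$, and put
\[
Z(\lambda)\equiv\prod_{k=0}^l(\lambda-k^2),\qquad\|Q\|\equiv\max_{k>l}|Z(k^2)Q(k^2)|e^{-\sigma k},\qquad\lambda_*\equiv(l+\tfrac12)^2.
\]
Let $Q_n$ be the monic polynomial of degree $n$ with least norm, rescaled so that $\|Q_n\|=\varepsilon$. By Chebyshev's alternation theorem, $Z(k^2)Q_n(k^2)=\pm\varepsilon e^{\sigma k}$ with alternating signs at $n+1$ integers $k>l$. All zeros of $Q_n$ thus lie to the right of $\lambda_*$.

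If $\deg Q\le n$ and $\|Q\|\le\varepsilon$, then $|Q(\lambda_*)|\le|Q_n(\lambda_*)|$. Otherwise $Q_n-\theta Q$, for some $|\theta|<1$, would vanish at $\lambda_*$ and have $n$ further changes of sign. By the density just proved, used with $\sigma/2$, there are polynomials with $\|Q\|\le\varepsilon$ and $|Q(\lambda_*)|$ arbitrarily large. Hence $|Q_n(\lambda)|\ge|Q_n(\lambda_*)|\to\infty$ for $\lambda\le\lambda_*$.

For large $n$, the polynomial $F\equiv R+ZQ_n$ has degree $n+l+1$. It has the sign of $ZQ_n$ at the points $-1,(\frac12)^2,\dots,(l+\frac12)^2$ and at the points of alternation. This gives $l+1+n$ real zeros, and the other properties are clear.
\end{pf}

We turn to the proof of Theorem~\ref{thm:approach}.
\begin{pf}
For functions of mean zero, write $p\leadsto\tilde p$ if $(0,\tilde p)$ is a limit of states $W(0,p)$, locally uniformly in $|\im x|<\rho$. The relation is closed under limits in $\tilde p$, and it is transitive since words are continuous. Letting $J\to\infty$ in $S_JK_{T/J}(0,p)$ we see that
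\begin{equation}\label{eq:basic}
p\leadsto p+\big(T(p)\big)''.
\end{equation}
By a \emph{multiplier} $M$ we mean a map which removes the mean and multiplies the $k$th harmonic by a real number $\mu_k$, with finitely many $\mu_k\neq0$. Using \eqref{eq:basic} with linear $T$, we get $p\leadsto F(-\partial_x^2)p$ for $F$ as in Lemma~\ref{lem:realzeros}. Letting $\sigma,\varepsilon\to0$ gives $p\leadsto Mp$. Now apply \eqref{eq:basic} with $\lambda T$, then the multiplier with entries $-\mu_k/(\lambda k^2)$, and let $\lambda\to\infty$. It follows that
\begin{equation}\label{eq:MT}
p\leadsto M\,T(p)\qquad\text{for all multipliers $M$ and polynomials $T$.}
\end{equation}

We first produce a first harmonic. Let $p$ be a truncation of the Fourier series of $p_0$, so long that its frequencies have no common divisor and, in the general case, that it has no axis of symmetry. This is possible because the functions with an axis form a closed set. Suppose that $p$ contains the frequencies $k>l\ge1$. If $\mu_j\ne0$ for $1\le j\le2\deg p$, then
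\[
p\leadsto p+\varepsilon M^{-1}\big((Mp)^2\big),
\]
where $M^{-1}$ is the multiplier with entries $1/\mu_j$ for those $j$. The Fourier coefficient of order $k-l$ of $(Mp)^2$ is a polynomial in the $\mu_j$, in which $\mu_k\mu_l$ has the coefficient $2\hat p(k)\hat p(-l)\neq0$. For suitable $M$ and small $\varepsilon$ we thus gain the frequency $k-l$, without losing any frequency or creating an axis. Euclid's algorithm leads to the frequency $1$. In the even case a multiplier completes the proof.

In the general case we show that every trigonometric polynomial of degree at most $3$ and mean zero is reached. We may then translate $x$, and assume that the first harmonic of $p$ is a multiple of $\cos x$. As $p$ is not even,
\[
p\leadsto f_n\equiv\cos x+\cos(nx-\vartheta)\qquad\text{for some $n\ge2$, with }\sin\vartheta\neq0.
\]
The harmonic of order $n+1$ of $f_n+\varepsilon f_n^2$ is $\varepsilon\cos((n+1)x-\vartheta)$, and its first harmonic tends to $\cos x$ as $\varepsilon\to0$. So $f_n\leadsto f_{n+1}$, and we may take $n\ge4$. Hence $p\leadsto f\equiv\cos x+\varepsilon\cos(nx-\vartheta)$.

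Let $\Pi$ be the projection onto the frequencies $1,2,3$. Let $T_j$ be the Chebyshev polynomials, and $\tilde T_j$ a primitive of $T_{n+j}$. For $j=1,2,3$ we have $\Pi\tilde T_j(\cos x)=0$, and therefore
\[
\Pi\,T_j(f)\to\cos jx,\qquad\varepsilon^{-1}\Pi\,\tilde T_j(f)\to\tfrac12\cos(jx+\vartheta)\qquad\text{as }\varepsilon\to0.
\]
These six limits span the range of $\Pi$, and \eqref{eq:MT} completes the proof.
\end{pf}

\subsection{The correction of errors}
A word is \emph{linear} if all its polynomials have the form $T(p)=\lambda p$. A linear word $L$ is a matrix of polynomials in $\partial_x^2$ with determinant $1$, and so is $L^{-1}$. It acts on the $k$th harmonics of $(a,p)$ by a matrix in $SL_2(\R)$. The following is an instance of a principle of Jurdjevic and Sussmann \cite{JS}.

\begin{lem}\label{lem:SL2}
For any $n$, the matrices of a linear word for $k=1,\dots,n$ can be prescribed arbitrarily in $SL_2(\R)$.
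\end{lem}
\begin{pf}
The linear words give a semigroup $\mathcal S\subset SL_2(\R)^n$, generated by
\[
\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}_{k\le n},\quad\lambda\in\R,\qquad\text{and}\qquad\begin{pmatrix}1&0\\-Jk^2&1\end{pmatrix}_{k\le n},\quad J>0.
\]
For $\lambda=1$ and small $J$ the product of these has the traces $2-Jk^2\in(-2,2)$. Its powers are then bounded, so its inverse is a limit of positive powers. The closure of $\mathcal S$ thus contains the generators with $J<0$ as well.

Let $\mathsf e,\mathsf f,\mathsf h$ be the usual basis of $\mathfrak{sl}_2$. The Lie algebra generated by $(\mathsf e)_k$ and $(k^2\mathsf f)_k$ contains $(k^2\mathsf h)_k$, and hence $(k^{2j}\mathsf e)_k$ and $(k^{2j}\mathsf f)_k$ for all $j\ge1$. By Vandermonde's determinant it is all of $\mathfrak{sl}_2^n$. Consequently $\mathcal S$ is dense, and some finite product of generators is a submersion at some value of its real parameters. Being polynomial, it is also a submersion at some positive value of them. So $\mathcal S$ contains a non-empty open set $V$. For any $\gamma\in SL_2(\R)^n$ the open set $\gamma V^{-1}$ meets $\mathcal S$, whence $\gamma\in\mathcal S$.
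\end{pf}

Fix $\rho_*\in(0,1/4]$. For a real trigonometric polynomial $p$, let $\beta(p)\equiv2+\|p\|_1$, the norm being that of $X_1$. Let $\hull(p,\rho)$ be the convex hull of $p(\Sigma_\rho)$ and the closed disc of radius $\rho$ about $\beta(p)$. For $\rho_*/2\le\rho-\sigma<\rho\le1$,
\begin{equation}\label{eq:nested}
\hull(p,\rho)\ \text{ contains the $c\sigma$-neighbourhood of }\ \hull(p,\rho-\sigma),
\end{equation}
where $c=c(p,\rho_*)>0$. This is clear for constant $p$. Otherwise, for $|\nu|=1$, the function $\rho\mapsto\max_{\Sigma_\rho}\re(\nu p)$ is convex by the three lines theorem, and strictly increasing by the maximum principle. Its slope for $\rho\ge\rho_*/2$ thus has a positive lower bound independent of $\nu$, which gives \eqref{eq:nested}.

We write $p_L$ for the second component of $Lz_*$.

\begin{thm}\label{thm:correction}
There are a linear word $W$ with $Wz_*=z_*/4$, a set $\mathcal L$ of initial segments of $W$, and constants $\sigma_*\in(0,\rho_*/4]$ and $C$ with the following property. Let $\rho_*-\sigma_*\le\rho\le\rho_*$, and let $e=(\alpha,\varphi)\in X_\rho^2$ satisfy
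\begin{equation}\label{eq:constraints}
\int_0^{2\pi}\varphi\,dx=0,\qquad\int_0^{2\pi}\alpha\,p_*'\,dx=0.
\end{equation}
Then there are functions $\tau_L$, holomorphic in the interior of $\hull(p_L,\rho)$ and real at real points, such that
\begin{equation}\label{eq:representation}
\sum_{L\in\mathcal L}L^{-1}\big(\tau_L(p_L),0\big)=e\qquad\text{in }|\im x|<\rho,
\end{equation}
and
\begin{equation}\label{eq:tame}
|\tau_L|\le C\sigma^{-C}\|e\|_\rho\quad\text{on }\hull(p_L,\rho-\sigma),\qquad0<\sigma\le\sigma_*.
\end{equation}
\end{thm}

The point is that no width of the strip is lost. We achieve this by treating each part of the boundary of $\Sigma_\rho$ with a pressure which maps it to the boundary of the convex hull. Let $p_{*k}$ denote the harmonics of $p_*$. We use the Cauchy kernel
\[
H(\xi,x)\equiv\tfrac12\cot\tfrac{\xi-x}{2},\qquad\text{or, in the even case,}\qquad H(\xi,x)\equiv\tfrac12\cot\tfrac{\xi-x}{2}+\tfrac12\cot\tfrac{\xi+x}{2}.
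\]

\begin{lem}\label{lem:exposed}
Let $|\im\xi_0|=\rho_*$. There are a linear combination $p$ of the harmonics of $p_*$, with all coefficients non-zero, an open disc $\mathcal D$ about $\xi_0$, and $\rho^+>\rho_*$ such that
\begin{itemize}
\item[a)] for $\xi\in\mathcal D$, the point $p(\xi)$ is not interior to $\hull(p,|\im\xi|)$;
\item[b)] the function $p'(\xi)/(p(\xi)-p(x))-H(\xi,x)$ extends holomorphically to $\xi\in\mathcal D$, $|\im x|<\rho^+$.
\end{itemize}
\end{lem}
\begin{pf}
Say that $p$ \emph{exposes} $\xi$ if three conditions hold for some $|\nu|=1$. First, $\re(\nu p)$ attains its maximum over $\Sigma_{|\im\xi|}$ only at $\xi$, modulo $2\pi$ and, in the even case, up to sign. Second, this maximum is non-degenerate along the horizontal line through $\xi$. Third, it exceeds $\beta(p)\re\nu+|\im\xi|$.

In that case $p'(\xi)\neq0$ by Hopf's lemma. The property is stable under small changes of $\xi$ and of the coefficients of $p$. Indeed, we may turn $\nu$ slightly so that $\nu p'(\xi)$ stays imaginary. Then $\xi$ is still a critical point along its line, and by non-degeneracy it is still the maximum. So if $p$ exposes $\xi_0$, then a) holds. Moreover, for $\xi$ near $\xi_0$ the equation $p(x)=p(\xi)$ has, in a strip slightly wider than $\Sigma_{\rho_*}$, only the simple root $\xi$ modulo $2\pi$, together with $-\xi$ in the even case. This gives b). By stability it suffices to find an exposing $p$, even with some vanishing coefficients.

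Take $p=\pm\cos x$, with the sign for which $\re p(\xi_0)\le0$. It maps $\Sigma_{\rho_*}$ onto an ellipse with semi-axes $\cosh\rho_*$ and $\sinh\rho_*$. Let $\bar\nu$ be the outer normal at $p(\xi_0)$, so that $\re\nu\le0$. Then $\re(\nu p)$ has non-degenerate maxima exactly at $\pm\xi_0$, of size at least $\sinh\rho_*>\rho_*$. This settles the even case.

In the general case, suppose first that $\re\xi_0\notin\pi\Z$. Add $\mu\sin2x$ to $p$, and turn $\nu$ so that $\xi_0$ stays critical. The maximum at $\xi_0$ then exceeds the one near $-\xi_0$ by $2\mu\re(\nu\sin2\xi_0)+O(\mu^2)$. Since $\nu\sin\xi_0$ is imaginary and non-zero, $\re(\nu\sin2\xi_0)$ is a non-zero multiple of $\im\cos\xi_0\neq0$. So $\xi_0$ is exposed for small $\mu$ of the right sign.

If instead $x_0\equiv\re\xi_0\in\pi\Z$, take $p=\sin2(x-x_0)+\sin3(x-x_0)$. Then
\[
\im p=\sum_{k=2,3}\cos\big(k(\re x-x_0)\big)\sinh(k\im x).
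\]
The two cosines are both $1$ only at $x_0$, and they are never both $-1$. Hence $\xi_0$ is exposed, with $\nu=i$ or $\nu=-i$.
\end{pf}

We can now prove Theorem~\ref{thm:correction}.
\begin{pf}
Linear words preserve the mean of the second component, and also the form
\[
[(\alpha,\varphi),(\tilde\alpha,\tilde\varphi)]\equiv\int_0^{2\pi}(\alpha\tilde\varphi-\varphi\tilde\alpha)\,dx.
\]
The second condition in \eqref{eq:constraints} reads $[e,z_*']=0$. Since $\int\tau(p_L)p_L'\,dx=0$, every term $L^{-1}(\tau(p_L),0)$ satisfies \eqref{eq:constraints}.

\emph{The high frequencies.} By compactness we can divide the two boundary lines of $\Sigma_\rho$, over one period, into finitely many arcs $\Gamma$, each lying in a fixed compact subset of a disc from Lemma~\ref{lem:exposed}. This can be done simultaneously for all $\rho\in[\rho_*-\sigma_*,\rho_*]$, if $\sigma_*$ is small. By Lemma~\ref{lem:SL2} there is a linear word which, for each arc and its function $p$, has initial segments $L$ and $S_1L$ with
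\[
Lz_*=S_1Lz_*=(0,p).
\]
Functions $\tau$ and $\tilde\tau$ belonging to these two segments contribute
\begin{equation}\label{eq:pair}
L^{-1}\big(\tau(p)+\tilde\tau(p),\,-(\tilde\tau(p))''\big)
\end{equation}
to the sum in \eqref{eq:representation}.

Let $E\in X_\rho^2$ be the second primitive, with mean zero, of $e$ minus its mean. In the even case divide it by $2$. By the residue theorem, $e$ differs from $\sum_\Gamma E_\Gamma''$ by a constant, where
\[
E_\Gamma(x)\equiv\frac1{2\pi i}\int_\Gamma E(\xi)H(\xi,x)\,d\xi.
\]
Put $(f,\tilde f)\equiv LE_\Gamma$. Then \eqref{eq:pair} would equal $E_\Gamma''$ if we had $\tilde\tau(p)=-\tilde f$ and $\tau(p)=f''+\tilde f$. As $\partial_x^2H=\partial_\xi^2H$, these two functions are fixed linear combinations of the components of integrals $\int_\Gamma E(\xi)\,\partial_\xi^{2j}H(\xi,x)\,d\xi$. We define $\tilde\tau(\zeta)$ and $\tau(\zeta)$ as the same combinations of
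\[
\int_\Gamma E(\xi)\,\partial_\xi^{2j}\Big(\frac{p'(\xi)}{p(\xi)-\zeta}\Big)\,d\xi.
\]
By a) and \eqref{eq:nested} they are holomorphic in the interior of $\hull(p,\rho)$, and satisfy \eqref{eq:tame}. By b) the resulting error is holomorphic in a fixed wider strip. Finally we replace each function $\tau(\zeta)$ by $(\tau(\zeta)+\overline{\tau(\bar\zeta)})/2$, which is permitted since $e$, $p$ and $L$ are real.

We have then obtained \eqref{eq:representation} with $e-Re$ on the right. Here $R$ is linear, $Re$ satisfies \eqref{eq:constraints}, and
\begin{equation}\label{eq:smoothing}
\|Re\|_{\rho^+}\le C\|e\|_\rho
\end{equation}
for some $\rho^+>\rho_*$ and $C$ independent of $\rho$.

\emph{The low frequencies.} Consider the vectors $L^{-1}(\tau(p_L),0)$, for all linear words $L$ and polynomials $\tau$. We claim that they span all pairs of trigonometric polynomials satisfying \eqref{eq:constraints}. Any linear functional on pairs of trigonometric polynomials has the form $[\,\cdot\,,(\tilde\alpha,\tilde\varphi)]$, where $\tilde\alpha$ and $\tilde\varphi$ are formal Fourier series with harmonics $\tilde\alpha_k$, $\tilde\varphi_k$. Suppose that it annihilates our vectors. Taking $\tau=1$ gives $\tilde\varphi_0=0$. If $(\lambda_k,\mu_k)$ is the second row of the $k$th matrix of $L$, then
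\begin{equation}\label{eq:annihilator}
\int_0^{2\pi}\tau\Big(\sum_k\mu_kp_{*k}\Big)\sum_{k\ge1}(\lambda_k\tilde\alpha_k+\mu_k\tilde\varphi_k)\,dx=0.
\end{equation}
For each $\tau$ only finitely many $k$ occur, so by Lemma~\ref{lem:SL2} this is an identity of polynomials in the $\lambda_k$ and $\mu_k$.

It follows that every $\tilde\alpha_k$ with $k\ge1$, and every $\tilde\varphi_k$ with $p_{*k}=0$, is orthogonal to the algebra generated by the harmonics of $p_*$. This algebra contains $\cos kx$ and, in the general case,
\[
2\sin2x\,\cos(k+2)x=\sin(k+4)x-\sin kx.
\]
So those harmonics vanish. The choice $\tau(p)=p$ shows that each remaining $\tilde\varphi_k$ is orthogonal to $p_{*k}$. In the even case this gives $\tilde\varphi=0$. In the general case it gives $\tilde\varphi_k=c_kp_{*k}'$ for $k=1,2,3$. For $k=2,3$ and $\tau(p)=p^k$, the coefficient of $\mu_1^k\mu_k$ in \eqref{eq:annihilator} is
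\[
(c_k-c_1)\,k\int_0^{2\pi}\cos^kx\,\cos kx\,dx,
\]
whence $c_k=c_1$. Thus $\tilde\alpha$ is constant and $\tilde\varphi$ is a multiple of $p_*'$. The functional then vanishes on all pairs satisfying \eqref{eq:constraints}, which proves the claim.

\emph{Conclusion.} Let $\Pi_n$ be the projection onto the frequencies $0,\dots,n$. By \eqref{eq:smoothing} we can fix $n\ge3$ so that $\|(1-\Pi_n)Re\|_\rho\le\frac12\|e\|_\rho$. Since $\Pi_n$ preserves \eqref{eq:constraints}, $\Pi_nRe$ is a combination of finitely many fixed vectors $L^{-1}(\tau(p_L),0)$, with coefficients bounded by $C\|e\|_\rho$. Each of these vectors depends on only finitely many of the matrices of $L$. By Lemma~\ref{lem:SL2} we can therefore prolong our word so that each is produced by an initial segment, and then once more so that $Wz_*=z_*/4$. This does not affect $R$. The error in \eqref{eq:representation} is now $(1-\Pi_n)Re$. We apply the construction to this error, iterate, and sum the geometric series.
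\end{pf}

\section{The passage to rest}\label{sec:rest}
We now return to the Euler equations.

\begin{thm}\label{thm:rest}
Let $p_0\in X_\rho$ be non-constant, and let $\gamma>0$. There are $\varepsilon_0,C_0>0$ with the following property. Let $0<\delta<\varepsilon_0$, and let a flow end below at a regular streamline with data $(\delta a,p)$. Assume that
\begin{itemize}
\item[i)] $\|a\|_\rho+\|p-p_0\|_\rho<\varepsilon_0$ and $I(a,p)=0$;
\item[ii)] $a$ and $p$ have every period and every axis of symmetry that $p_0$ has;
\item[iii)] the Bernoulli constant lies between $\max_{\Sigma_\rho}\re p+\gamma$ and $\delta^{-3}/2$.
\end{itemize}
Then the flow has a smooth continuation to the whole region below the streamline, with $u=v=0$ for $y\le-C_0\delta$.
\end{thm}
\begin{pf}
After a dilation and a change of $p$ by a constant, $p_0$ has minimal period $2\pi$ and mean zero. If it has an axis of symmetry, we move the axis to $x=0$ and are in the even case. Otherwise we are in the general case. We may assume that $\rho\le1$, and we use Theorem~\ref{thm:correction} with $\rho_*=\rho/4$.

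The continuation is made in stages $n=1,2,\dots$, with scales $\delta=\delta_1\ge\delta_2\ge\dots$ to be chosen, and with
\[
\rho_1\equiv\rho_*,\qquad\rho_{n+1}\equiv\rho_n-\frac{\sigma_*}{2n^2}>\rho_*-\sigma_*.
\]
In stage $n$ we measure velocities in the unit $2^{1-n}$, using \eqref{eq:scaling}. At the start of the stage the lowest streamline has, up to additive constants, the data $(\delta_na_n,p_n)$, where $p_n$ has mean zero and $I(a_n,p_n)=0$. Put
\[
z_n\equiv(a_n,p_n),\qquad \mathcal E_n\equiv\|z_n-z_*\|_{\rho_n}.
\]

\emph{One stage.} We write $X\lesssim Y$ for $X\le Cn^CY$, with $C$ independent of $n$ and of the scales. Assume that $\mathcal E_n$ and $\delta_n$ are at most $(Cn^C)^{-1}$ for a sufficiently large $C$. Let $(\alpha,\varphi)\equiv z_n-z_*$. Since $I(z_n)=0$, we have $\int\alpha p_*'\,dx=\int\varphi\alpha'\,dx$, which is at most $C\mathcal E_n^2$ in size, and is zero in the even case. Subtracting a multiple of $(p_*',0)$, we obtain $e$ satisfying \eqref{eq:constraints}, with $\|z_n-z_*-e\|_{\rho_n}\le C\mathcal E_n^2$.

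Let $\tau_L$ be the functions given by Theorem~\ref{thm:correction} for $-e$ and $\rho_n$. Insert the operation $K_{\tau_L}$ into $W$ after each segment $L\in\mathcal L$, and apply the resulting sequence to $z_n$. Divide $[\rho_{n+1},\rho_n]$ into a fixed number of parts of equal length $\sigma$, so that $1/\sigma\lesssim1$. We give up three parts of the strip at the outset, and two at each operation.

By \eqref{eq:tame}, \eqref{eq:nested} and Cauchy's estimates, $|\tau_L|+|\tau_L'|\lesssim\mathcal E_n$ on $\hull(p_L,\rho_n-2\sigma)$. By induction along the sequence, each intermediate state differs by $\lesssim\mathcal E_n$ from the corresponding state of $W$ started at $z_*$. In particular, the pressure $\tilde p_L$ met by $K_{\tau_L}$ is that close to $p_L$. The convex hull of its values and $\beta(p_L)$ therefore has a $c\sigma/2$-neighbourhood inside $\hull(p_L,\rho_n-2\sigma)$, so the operation is defined. Because $W$ is linear, the final state is
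\[
W\Big(z_n+\sum_{L\in\mathcal L}L^{-1}\big(\tau_L(\tilde p_L),0\big)\Big).
\]
Replacing $\tilde p_L$ by $p_L$ changes this by $\lesssim\mathcal E_n^2$. By \eqref{eq:representation} it thus differs from $Wz_*=z_*/4$ by $\lesssim\mathcal E_n^2$.

We realize the operations one after another by Lemma~\ref{lem:step}, with $\delta_n$ for $\delta$ and with $\Lambda\lesssim1$. Near the states just considered, each operation is Lipschitz from one strip to the next with a constant $\lesssim1$. The accumulated error is therefore $\lesssim\delta_n^{1/4}$, and the hypotheses of the lemma remain valid throughout. The bounds on the Bernoulli constant needed in each step are provided by the preceding one, also after a change of units.

To pass to the next stage we multiply the first component by $\delta_n/\delta_{n+1}$, and the second, less its mean, by $4$. Altogether there is $C_1\ge1$ such that, if $\mathcal E_n,\delta_n\le(C_1n^{C_1})^{-1}$, then stage $n$ can be carried out within the depth $C_1n^{C_1}\delta_n$, and
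\begin{equation}\label{eq:recursion}
\mathcal E_{n+1}\le C_1n^{C_1}\,\frac{\delta_n}{\delta_{n+1}}\big(\mathcal E_n^2+\delta_n^{1/4}\big).
\end{equation}

\emph{The iteration.} Take $\delta_n\equiv\delta n^{-8C_1}$ and $\varepsilon_1\equiv(2C_12^{9C_1})^{-1}$. If $\mathcal E_1\le\varepsilon_1$ and $\delta\le\varepsilon_1^8$, then \eqref{eq:recursion} gives $\mathcal E_n\le\varepsilon_1n^{-C_1}$ by induction, and all stages can be carried out.

To start the iteration, Theorem~\ref{thm:approach} provides a word $W_0$ with $\|W_0(0,p_0)-z_*\|_{2\rho_*}<\varepsilon_1/4$. We realize it by Lemma~\ref{lem:step} with a fixed $\Lambda$. If $\varepsilon_0$ is small enough, the outcome satisfies $\mathcal E_1\le\varepsilon_1$. The total depth used is at most $C_0\delta$. Since $\delta_na_n\to0$, the lowest streamlines converge uniformly to a horizontal line $y=y_\infty$, and we have a flow in $y>y_\infty$.

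\emph{Smoothness at the limiting line.} Consider stage $n\ge2$ in its own units. The continued Bernoulli function of a jet is constant, and that of a vortex layer varies by $\lesssim\delta_n^{10}$ over the flux $\delta_n^6$. So every joint has $\mu=\delta_n^6$. By \eqref{eq:Bw} and \eqref{eq:joint}, each layer then satisfies
\[
|\nabla\psi|\le\delta_n^{-2},\qquad|B^{(k)}|\le C_k\delta_n^{-C_k},\quad k\ge1.
\]
Along any path crossing a layer, $\psi$ varies by at least $\delta_n^6$. The two boundaries are therefore at least $\delta_n^8$ apart. A disc of radius $\delta_{n+1}^9$ centred in stage $n\ge3$ thus meets at most two layers, and in it \eqref{eq:semilinear} holds with a single function $B$ obeying bounds of the same form. Repeated use of the interior estimates for the Laplacian gives $|\nabla^k\psi|\le C_k\delta_n^{-C_k}$, with new constants.

In the original units these bounds are multiplied by $2^{1-n}$, while $\delta_n^{-1}$ grows only polynomially in $n$. Hence $(u,v)$ and all its derivatives tend to zero uniformly as $y\searrow y_\infty$. By \eqref{eq:euler} the same holds for $\nabla p$. Continuing the flow by the state of rest, we obtain a smooth solution.
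\end{pf}

By reflection, the theorem also allows a flow to be brought to rest above a streamline.

\section{The exact waves}\label{sec:waves}
Theorem~\ref{thm:rest} requires a streamline whose oscillation is small compared with the available depth. In both of our applications, a single explicit vortex layer produces one.

\subsection{The case of a given wave}

\begin{thm}\label{thm:twins}
Let a wave without stagnation points on the bed be given, together with any flow of the same period which is defined near the bed and has it as a regular streamline. For every $\varepsilon>0$ there is a wave, with exactly the same surface as the given one, which
\begin{itemize}
\item[i)] coincides with the given wave for $y\ge\varepsilon$;
\item[ii)] coincides with the second flow near the bed, up to a constant in the pressure;
\item[iii)] has $u=v=0$ in a horizontal strip in between.
\end{itemize}
If the second flow is the given wave itself, the constant is zero. Instead of ii) one may require that $u=v=0$ near the bed.
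\end{thm}
\begin{rem}
In the strip we may insert any smooth parallel current $(U(y),0)$ of compact support. So each wave belongs to an infinite-dimensional family with the same surface, and with the same velocity and pressure near the whole boundary. The mass flux can be given any value, including the original one. The wave speed, defined as in \cite{EV} through the mean velocity on the bed, is unchanged. Only the flow near the bed enters the proof, so the surface may overhang, have a corner, or carry surface tension.
\end{rem}
\begin{pf}
We may assume that the line $y=\varepsilon$ lies below the surface. Let $p_0$ be the pressure and $b_0$ the Bernoulli constant of the given wave on the bed. If $p_0$ is constant, the flow near the bed is parallel by Lemma~\ref{lem:analytic}, and we bring it to rest with a cut-off function of $y$.

Otherwise, consider the streamline separated from the bed by the flux $\delta$. By Lemma~\ref{lem:analytic} and \eqref{eq:streamlines}, its data $(\delta a,p)$ satisfy
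\[
a=\big(2(b_0-p_0)\big)^{-1/2}+O(\delta),\qquad p=p_0+O(\delta)\qquad\text{in }X_\rho.
\]
They have the symmetries of $p_0$, and $I=0$ since this holds on the bed. Choose $\beta$ with $\max_\R p_0<\beta<b_0$, and $\rho$ so small that $\re p_0<\beta$ on $\Sigma_\rho$. With $\gamma\equiv b_0-\beta$, let
\[
w(E)\equiv\frac1\pi\Big(\frac{\sqrt{\gamma/2}}{\gamma+E}-\ell\Big),\qquad\text{so that}\qquad\int_0^\pi w(E\sin^2t)\,dt=\frac{1}{\sqrt{2(\gamma+E)}}-\ell.
\]
For a small fixed $\ell>0$ and a large fixed $\Lambda$, this $w$ is admissible in Lemma~\ref{lem:layers}. We discard the flow below our streamline, and attach a joint and this vortex layer. In a slightly narrower strip, the new lowest streamline has the data
\begin{equation}\label{eq:flat}
\big(\ell\delta+O(\delta^{5/4}),\ p_0+O(\delta^{1/4})\big),
\end{equation}
and its Bernoulli constant is $\beta$. For small $\delta$, Theorem~\ref{thm:rest} applies with the origin moved to $y=\ell\delta$, and with $\delta^{9/8}$ in place of $\delta$. It gives a continuation which is at rest for $y\le\ell\delta/2$. The wave is unchanged for $y\ge\varepsilon$ if $\delta$ is small. In both cases we now have a wave which is at rest in some strip $0\le y\le y_1$.

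Next consider the second flow. If its pressure on the bed is constant, we again use a cut-off function. Otherwise we take the streamline separated from the bed by the flux $\tilde\delta^2$, and apply the reflected form of Theorem~\ref{thm:rest} with the scale $\tilde\delta$. For small $\tilde\delta$ this brings the flow to rest for $y\ge y_1/2$. After a constant has been added to its pressure, it joins the first one smoothly.

Finally, by the vertical momentum equation, $\int_0^{2\pi}(p+v^2)\,dx$ is independent of $y\in[0,\varepsilon]$ for both the old and the new wave. Their bottom pressures therefore have the same mean, which proves the assertion about the constant.
\end{pf}

\subsection{The case of a given surface}

\begin{thm}\label{thm:profiles}
Let $g>0$.
\begin{itemize}
\item[i)] Let $\eta$ be real-analytic and periodic, with $\max\eta<2\min\eta$. For all sufficiently small $\delta>0$, each of the curves $y=\delta\eta(x)$ and $y=\eta(\delta x)$ is the surface of a wave which has no stagnation point on the surface and is at rest near the bed.
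\item[ii)] Let $d>0$, and let $f$ be smooth and periodic. The curves $y=d+\delta f(x)$ are, for all sufficiently small $\delta>0$, surfaces of waves without stagnation points on the surface if and only if $f$ is real-analytic. These waves may be taken to be at rest for $y\le d-C\delta$, where $C$ depends only on $f$.
\end{itemize}
\end{thm}
\begin{pf}
The case i). If $\eta$ is constant we use a parallel flow. Otherwise choose $\beta$ and $\ell>0$ with $\max\eta<\beta<2\min\eta-\ell$, and let
\[
w(E)\equiv\frac{\beta-\ell-2E}{\pi},\qquad\text{so that}\qquad\int_0^\pi w\big((\beta-\eta)\sin^2t\big)\,dt=\eta-\ell.
\]
This $w$ is positive for $E\le\beta-\min\eta$. For small $\rho$ and large $\Lambda$ it is thus admissible in Lemma~\ref{lem:layers}, with $a=p=\eta$. We obtain a vortex layer with the data $(\delta\eta,\eta)$ at the top, and with the data \eqref{eq:flat}, where $p_0=\eta$, at the bottom. Since $I(\delta\eta,\eta)=0$, Theorem~\ref{thm:rest} brings the flow to rest above the bed, as before.

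The scaling \eqref{eq:scaling} with $\lambda^2=g\delta$, followed by the addition of $P_0$ to $p$, gives \eqref{eq:surface} on $y=\delta\eta(x)$. A dilation by $1/\delta$ and another use of \eqref{eq:scaling} give the wave with surface $y=\eta(\delta x)$.

The case ii). Analyticity is necessary by Lemma~\ref{lem:analytic}. For the converse, apply i) to $\eta=f+C$ with $C$ large. Raise the wave by $d-C\delta$, fill the gap with fluid at rest, and adjust the constant in $p$.
\end{pf}

We return finally to the linear waves of \cite{EV}. For wave number one, wave speed $c>0$ and constant vorticity $\omega$, their velocity in the moving frame is
\begin{equation}\label{eq:linear}
u=-c-\omega y+A\cos x\cosh y,\qquad v=A\sin x\sinh y.
\end{equation}

\begin{cor}\label{cor:figures}
Let $0<\varepsilon<d$, $c>0$ and $\omega\in\R$. For all sufficiently small $\delta>0$ and $|A|$ there is a wave whose surface is exactly $y=d+\delta\cos x$, and whose velocity is given exactly by \eqref{eq:linear} for $0\le y\le d-\varepsilon$.
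\end{cor}
\begin{pf}
The field \eqref{eq:linear} has constant vorticity, so it solves \eqref{eq:euler} exactly. By \eqref{eq:semilinear} its pressure is, up to a constant,
\[
A\,\Theta(y)\cos x+O(A^2),\qquad\Theta(y)\equiv(c+\omega y)\cosh y-\omega\sinh y.
\]
Choose $y_0\in(d-\varepsilon,d)$ at which $c+\omega y$ and $\Theta$ are non-zero. By the implicit function theorem there is an even regular streamline $h=y_0+O(A)$ in $X_1$. If $A\neq0$, use \eqref{eq:scaling} with $\lambda=|A|^{-1/2}$. The pressure on the streamline becomes $\pm\Theta(y_0)\cos x+O(A)$, and the Bernoulli constant is comparable to $1/|A|$. The reflected form of Theorem~\ref{thm:rest} therefore applies with the scale $|A|^{1/2}$, and brings the flow to rest just above $y_0$. If $A=0$ we use a cut-off function. We insert the result into the resting part of the wave from Theorem~\ref{thm:profiles}~ii).
\end{pf}

For $\omega\ge0$ the streamlines of \eqref{eq:linear} are those of Figure~1 in \cite{EV}. For $\omega(d-\varepsilon)<-c$ and $A\neq0$ they are those of Figure~2, with its cat's-eye vortices.

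\section{Summary and discussion}\label{sec:summary}
We have shown that a smooth steady flow can be brought to rest within a thin layer along a nearly flat streamline, without any change on the other side. As a consequence, the surface and the bottom flow of a rotational wave are independent of each other, and together they do not determine the interior. A Stokes wave may have its exact surface above a bed on which the pressure is constant, and a flat surface may cover the bottom flow of a Stokes wave. The recovery results quoted in the introduction thus need some hypothesis on the vorticity or on stagnation.

For profiles of small steepness, analyticity is the only restriction that the Euler equations place on the shape. In particular, any periodic real-analytic travelling wave of a model equation, with its amplitude scaled down sufficiently, is an exact surface. Agreement at the surface can therefore not by itself confirm what a model says about the motion below.

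Our flows are smooth but not analytic. They generally contain infinitely many critical layers, as well as thin and fast jets, and we make no claim about their stability. The admissible steepness in Theorem~\ref{thm:profiles} depends on the profile, and we do not know whether every analytic curve, however steep, is a wave surface. Nor do we know whether a Stokes wave shares its surface with a wave having only one row of vortices, or whether a non-flat surface determines the flow among waves without stagnation points.

\end{document}
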